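\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4}

\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Saddles at arbitrary softness in simple model liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of soft spheres with pair potential $r^{-n}$, $6\le n\le18$,
suggested that saddle properties do not depend on $n$ when temperatures and
energies are measured in units of the mode-coupling temperature $T_{MCT}$.
We prove that, for the same three-dimensional mixture, this collapse cannot
persist at large $n$, whatever algorithm locates the saddles. We then obtain
the exact quenched complexity of stationary points at every softness, for a
mean-field model of any fixed number of soft spheres in dimension
$d\to\infty$. For stiff potentials the saddle order is found in closed form.
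It follows a master curve in $(e/T_{MCT})^{d/n}$, where $e$ is the saddle
energy, and not in $e/T_{MCT}$. The threshold energy at which the order
vanishes falls below $T_{MCT}$ faster than any exponential of $n/d$.
\end{abstract}
\maketitle

The stationary points of the potential energy landscape (PEL) give a geometric
description of supercooled liquids. The saddles sampled by a liquid lose most of
their unstable directions near $T_{MCT}$ \cite{sad2000,broderix}, and this has
been read as the crossing of a threshold energy that separates saddles from
minima \cite{broderix,grigera}. Angelani, De Michele, Ruocco and Sciortino
\cite{source}, extending a study of Lennard-Jones-like systems \cite{general},
simulated soft spheres with $n=6,8,12,18$. They found that:
{\it i)} the saddle order $n_s$, the fraction of negative Hessian eigenvalues,
is nearly a single function of $T/T_{MCT}$;
{\it ii)} the elevation of saddles above the underlying minima is linear in
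$n_s$, with a cost $\Delta E\simeq10\,T_{MCT}$ per unstable direction;
{\it iii)} the Arrhenius energy is about $2\Delta E$.
They noted small deviations, and proposed that a universal relation governs the
PEL. Later simulations showed that only delocalized unstable modes disappear at
$T_{MCT}$, while the number of localized ones depends on the model
\cite{coslovich}. As far as we know, the dependence of saddles on softness has
not been derived for any particle model.

In this note we show that {\it i)} and {\it ii)} are not universal, and we find
what replaces them in a solvable limit. We use the Kac--Rice method, well
developed for Gaussian landscapes \cite{gauss}. The idea of reducing a count to
a variational problem over an empirical measure, with a weighted Wishart
Hessian, comes from work on inference problems \cite{maillard}. Related
results for strictly hard particles concern balanced configurations \cite{bbk}
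and one particle among Poisson obstacles \cite{hardrlg}.

We begin with the mixture of Ref.~\cite{source}: $N$ particles in a periodic
cube, with pair potentials $4\epsilon_{ij}(\sigma_{ij}/r)^n$, in canonical
equilibrium. By the virial theorem, the potential energy per particle $u$ and
the ratio $Z$ of the pressure to its ideal-gas value satisfy
\begin{equation}
u=3(Z-1)T/n. \label{virial}
\end{equation}
A {\it search} is any rule that maps a configuration to a saddle or
quasi-saddle. It may be random and may depend on $n$, but it is not told the
temperature. Minimization of $|\nabla V|^2$ is an example. We write $e_s$ and
$e_{IS}$ for the mean energies per particle of saddles and of minima. We call a
sequence of temperatures $T_n$ {\it unjammed} if $T_n^{-1/n}\to\ell_0>0$ and
there are configurations with all $r_{ij}>\ell'\sigma_{ij}$, for some
$\ell'>\ell_0$ independent of $N$. For $T_n=T_{MCT}$ this says only that the
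mode-coupling density of the limiting hard spheres lies below close packing.

\begin{theorem}
Let $x>1$, and let $\chi$ be the maximum of $N\,{\rm Var}\,n_s$ over $[T,xT]$.
For every search,
\begin{equation}
\big(\langle n_s\rangle_{xT}-\langle n_s\rangle_T\big)^2
\le 3\chi\,(x-1)\,[Z(xT)-1]/n. \label{b1}
\end{equation}
If the saddles do not lie above the liquid, $e_s\le u$, then also
\begin{equation}
(e_s-e_{IS})/T\le 3(Z-1)/n. \label{b2}
\end{equation}
Let $T_n$ be unjammed and $n\to\infty$. At fixed $N$, the left side of
(\ref{b1}) at $T=T_n$ and the right side of (\ref{b2}) at $T=xT_n$ tend to
zero. In the thermodynamic limit, $Z(xT_n)$ stays bounded.
\end{theorem}

{\it Proof.} With $\beta=1/T$ we have
$\partial_\beta\langle n_s\rangle=-{\rm Cov}(n_s,V)$ and
${\rm Var}\,V=-N\partial_\beta u$. Two applications of the Cauchy--Schwarz
inequality bound the left side of (\ref{b1}) by
$\chi\,[T^{-1}-(xT)^{-1}]\,[u(xT)-u(T)]$. Since $u(T)\ge0$ and $e_{IS}\ge0$,
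both bounds follow from (\ref{virial}).

At fixed $N$, the factor $\exp(-V/xT_n)$ converges almost everywhere to the
indicator of $\{r_{ij}>\ell_0\sigma_{ij}\ \forall\, i<j\}$. This set has
positive volume and does not depend on $x$. By dominated convergence the Gibbs
measures at $T_n$ and $xT_n$ merge in total variation, and
$\langle V/xT_n\rangle\to0$.

In the thermodynamic limit, let $a(\ell)\ge0$ be the excess free energy per
particle in units of $T$, as a function of $\ell=T^{-1/n}$. Then
$\ell a'=3(Z-1)$. Also $\ell^3Z$ is nondecreasing, because the pressure is
nondecreasing in the density. Fix $\ell_1\in(\ell_0,\ell')$. For $\ell<\ell_1$,
integration gives
\[
a(\ell_1)\ge Z(\ell)\,(1-\ell^3/\ell_1^3)-3\ln(\ell_1/\ell).
\]
Confining the particles to small balls around a configuration with
$r_{ij}>\ell'\sigma_{ij}$ bounds $a(\ell_1)$ uniformly in $n\ge4$. $\square$

Thus, at the size $N=1000$ of the simulations, the only possible large-$n$
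master curve in $T/T_{MCT}$ is a constant. In the thermodynamic limit a
nonconstant curve would need $\chi$ to diverge at least linearly in $n$. The
fits of Ref.~\cite{source} give $e_s-e_{IS}\simeq0.73\,T_{MCT}$ at
$T=2T_{MCT}$. At any $N$, this is incompatible with (\ref{b2}) once
$n>8.3\,(Z-1)$.

To find the actual dependence on softness we turn to a mean-field model. We
take $N\ge2$ particles in $\mathbb{R}^d$, with
\begin{equation}
V=\sum_{i<j}\ \sum_{y\in Y_{ij}}|x_i-x_j-y|^{-n},\qquad
\alpha=d/n\in(0,1). \label{model}
\end{equation}
The $Y_{ij}$ are independent homogeneous Poisson processes of equal density.
This is the Mari--Kurchan model \cite{mk}, with the randomly shifted periodic
images of each neighbor replaced by Poisson ones. For $N=2$ it is the random
Lorentz gas, whose dynamics for $d\to\infty$ is that of the liquid \cite{rlg}.
We let $d\to\infty$ at fixed $N$ and fixed softness $\alpha$.

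Put $p=N-1$. There are $D=pd$ degrees of freedom and $J=Np/2$ pairs $c=(i,j)$.
We use relative coordinates $X$, a $d\times p$ matrix, with $x_i-x_j=Xb_c$. The
$b_c\in\mathbb{R}^p$ are unit vectors along the edges of a regular simplex.
Hence $\sum_cb_cb_c^T=(J/p)\mathbf 1$, and $b_c\cdot b_{c'}=\pm1/2$ for pairs
that share a particle. Each term of (\ref{model}) is called a {\it bond}. We
fix the density so that the mean number of bonds shorter than $1$ is
$\varphi D$. At a given $X$, the bond energies $v$ of pair $c$ then form a
Poisson process of intensity $D\mu^0_c$, where
\[
\mu_c^0(dv)=(\varphi/J)\,\alpha v^{-1-\alpha}dv .
\]
Let $\mathcal N(e)$ be the number of stationary points with $V\le De$ per unit
volume of $X$. The field $V$ is stationary and ergodic, so $\mathcal N(e)$
almost surely equals its mean. Quenched and annealed counts therefore coincide.

Consider a family $\mu=(\mu_c)$ of measures on $(0,\infty)$. Integrals against
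$\mu$ include the sum over $c$. Define
\[
E=\int v\,d\mu,\qquad P=p\int v\,b_cb_c^T\,d\mu,\qquad
Q=p\int v^2\,b_cb_c^T\,d\mu ,
\]
and the entropy $K(\mu|\nu)=\int[\ln(d\mu/d\nu)\,d\mu-d\mu+d\nu]\ge0$. We will
often use
\begin{equation}
\int\psi\,d\mu-K(\mu|\nu)=\int(\ee^\psi-1)\,d\nu-K(\mu|\ee^\psi\nu)
\le\int(\ee^\psi-1)\,d\nu. \label{gibbs}
\end{equation}
Let $\varrho_\mu$ be the limiting eigenvalue distribution of
\begin{equation}
A-\alpha P\otimes\mathbf 1,\qquad
A=\sum_a v_a\,b_ab_a^T\otimes u_au_a^T . \label{wishart}
\end{equation}
Here the bonds $a$ are distributed according to $D\mu$, $b_a$ is the vector of
the pair of $a$, and the $u_a$ are independent uniform unit vectors. If $\mu$
consists of finitely many atoms, Theorem~1 of Ref.~\cite{cds} shows that the
limit exists and that $\int(\lambda-\zeta)^{-1}d\varrho_\mu=\tr g/p$ for
${\rm Im}\,\zeta>0$. The $p\times p$ matrix $g$ is the unique solution, with
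all ${\rm Im}\,b_c^Tgb_c>0$, of
\begin{equation}
g^{-1}=-\zeta-\alpha P+p\int\frac{v\,b_cb_c^T}{1+v\,b_c^Tgb_c}\,d\mu .
\label{mp}
\end{equation}
General $\mu$ follow by continuity, as shown in step 2 below. If all the
$\mu_c$ are equal, $g$ is a scalar and $\varrho_\mu$ is the same shifted
Marchenko--Pastur law for every $N$. Finally, for $\mu$ with finite $K$ and
$Q$, put
\begin{equation}
\Phi(\mu)=-K(\mu|\mu^0)-\frac1{2p}\ln\det Q
+\int\ln|\lambda/\alpha|\,d\varrho_\mu(\lambda). \label{phi}
\end{equation}

\begin{theorem}
For all $N\ge2$, $0<\alpha<1$ and $\varphi,e>0$,
\begin{equation}
\Sigma_\alpha\equiv\lim_{d\to\infty}\frac1D
\ln\Big[\big(\sqrt{2\pi}/d\big)^D\mathcal N(e)\Big]
=\max_{E(\mu)\le e}\Phi(\mu). \label{main}
\end{equation}
For every $\varepsilon>0$, all but an exponentially small fraction of these
stationary points have, for some maximizer $\mu$, energy $V/D$ within
$\varepsilon$ of $E(\mu)$ and order $n_s$ within $\varepsilon$ of the interval
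$[\varrho_\mu(\lambda<0),\varrho_\mu(\lambda\le0)]$.
\end{theorem}

The sum of the last two terms of (\ref{phi}) is unchanged when $v$ is rescaled.
The complexity and the typical order therefore depend on density and energy
only through
\[
\Gamma=\varphi\,e^{-\alpha}.
\]

{\it Proof.} {\it 1) An exact formula.} For a bond with separation $r_a$, put
$f_a=r_a/|r_a|^{n+2}$, and let $\kappa=1/(n+1)$. Then
$V=\sum|f_a|^{1-\kappa}$, $\nabla V=-nG$ and $\nabla^2V=n(n+2)H$, where
\[
G=\sum_ab_a\otimes f_a,\qquad H=\sum_ab_ab_a^T\otimes h(f_a),\qquad
h(f)=|f|^{1+\kappa}\Big[\frac{ff^T}{|f|^2}-\frac{\mathbf 1}{n+2}\Big].
\]
The $f_a$ of each pair form an isotropic Poisson process. The mean number with
$|f_a|>s$ is $(D\varphi/J)s^{-\alpha'}$, with $\alpha'=d\kappa$. As for
isotropic stable laws \cite{stable}, we may write $f_a=w_a\xi_a$. The $\xi_a$
are independent centered Gaussian vectors of covariance $\mathbf 1/d$. The $w_a$
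are Poisson with the same power-law tail, divided by
$\E|\xi|^{\alpha'}=1+o(1)$. Let $\hat\mu$ be the counting measure of the $w_a$
divided by $D$, and let $\hat Q=Q(\hat\mu)$. Given $w$, the vector $G$ is
Gaussian with covariance $\hat Q\otimes\mathbf 1$. The density of stationary
points with a property $B$ is thus
\begin{equation}
\mathcal N(B)=\Big(\frac{n+2}{\sqrt{2\pi}}\Big)^D\,
\E\Big\{(\det\hat Q)^{-d/2}\,
\E\big[\,|\det H|\,1_B\,\big|\,w,\,G=0\big]\Big\}. \label{kr}
\end{equation}
To justify the Kac--Rice formula for this singular field, select one bond in
each of the $p$ pairs $(1,j)$, with probability proportional to its energy.
Given all other Poisson points, the equation $G=0$ fixes the selected points as
smooth functions of $X$. The Jacobian of this map is $|\det\nabla^2V|$ divided
by the Jacobians of the maps $y\mapsto nf$. The Mecke formula and the area
formula then give $\E[\delta(\nabla V)|\det\nabla^2V|1_B]$, with the delta
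function integrated against the densities of the selected bonds. Given $w$
these densities are Gaussian, and we obtain (\ref{kr}).

{\it 2) Concentration.} Fix $\theta\in(\alpha,1)$ and let
$\mathcal M_R=\{\mu:\int(v^\theta+v^2)\,d\mu\le R\}$. This set is compact for
vague convergence. On it $E$ and $P$ are continuous, and $\det Q$ is lower
semicontinuous. We claim that, given $\hat\mu\in\mathcal M_R$ and $G=0$, the
energy $V/D$ is within $\varepsilon$ of $E(\hat\mu)$, and the spectrum of $H$
is within $\varepsilon$ of $\varrho_{\hat\mu}$ in the Wasserstein distance
$W_1$. The exceptional probability is at most $\exp(-cd^{3/2})$, uniformly on
$\mathcal M_R$.

Conditioning on $G=0$ is an orthogonal projection of $(\xi_a)$ of codimension
$D$. The displacement $\sum|\delta\xi_a|^2$ therefore has the law of
$\chi^2_D/d$. This displacement exceeds $\sqrt d$ with probability at most
$\exp(-cd^{3/2})$. By Jensen's inequality, so does any fixed weighted average
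of the $|\xi_a|^2$. Outside these events,
\[
\sum|\delta f_a|\le (RD)^{1/2}d^{1/4}=o(D),\qquad
\sum\big||f_a|^{1\pm\kappa}-|f_a|\big|
\le C\kappa\sum(|f_a|^\theta+|f_a|^2)=o(D).
\]
With $\kappa$ set to zero, $h$ is Lipschitz in trace norm, uniformly in $d$. By
Lidskii's inequality, the $W_1$ distance between two spectra is at most
$D^{-1}$ times the trace norm of the difference of the matrices. We may
therefore drop both $\kappa$ and the conditioning.

The energy and the spectral distance are now Lipschitz functions of $(\xi_a)$,
with constant $C\sqrt{R/D}$. Gaussian concentration bounds the probability of a
fixed deviation from their means by $\exp(-cd^2)$. To find the means, delete
the bonds outside $[\eta,1/\eta]$, round the other $w_a$ to a fine finite grid,
and replace $|\xi_a|$ by $1$. The mean change in trace norm is an arbitrarily
small multiple of $D$, uniformly on $\mathcal M_R$, and (\ref{mp}) applies to
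what is left. This proves the claim. The same estimate shows that
$\varrho_\mu$ is well defined and $W_1$-continuous on $\mathcal M_R$.

{\it 3) Upper bound.} If $V\le De$, the trace norm of $H$ is at most $3De$ for
large $d$, so $|\det H|\le(3e)^D$. The variables $S_c=\sum_{a\in c}w_a^2/d$
satisfy $\hat Q\ge\min_cS_c$ and
$\E\exp(-\lambda dS_c)=\exp(-c_d\,d\,\lambda^{\alpha'/2})$, where $c_d$ has a
positive limit. Hence
\[
\E(\det\hat Q)^{-d}\le\sum_c\E S_c^{-D}
=\frac{Jd^D}{(D-1)!}\int_0^\infty\lambda^{D-1}
\ee^{-c_dd\lambda^{\alpha'/2}}d\lambda\le \ee^{CD}.
\]
By Cauchy--Schwarz, events of probability $\ee^{-C'D}$ with $C'$ large are then
negligible in (\ref{kr}). As $R\to\infty$ this disposes of the exceptional
event of step 2, of $\det\hat Q<1/R$, and of $\sum_{w_a\le1}w_a^\theta>RD/4$.
The event $\sum_{w_a>1}w_a^2>RD/4$ is also negligible, because on it
$\det\hat Q\ge(R/4)\min_cS_c^{p-1}$.

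What remains has $\hat\mu\in\mathcal M_R$. There the Chernoff bound for Poisson
processes gives the large-deviation upper bound with rate $K(\cdot|\mu^0)$.
Replace $\det Q$ by $\max(\det Q,1/R)$ and $\ln|\lambda|$ by
$\ln(|\lambda|+\eta)$. Apply Varadhan's lemma, and let $\eta\to0$ using
compactness. The exponent is then at most the maximum, over
$\mathcal M_R\cap\{E\le e\}$, of an upper semicontinuous function
$\Phi_R\le\Phi$. The same bound holds with $\hat\mu$ restricted to a closed
subset. Given the lower bound below, this proves that the maximum in
(\ref{main}) is attained. It also proves that measures away from the maximizers
contribute an exponentially small fraction. Step 2 then gives the last
assertion of the theorem.

{\it 4) Lower bound.} Small eigenvalues could make $|\det H|$ much smaller than
$\varrho_\mu$ suggests. We exclude this with a deformation that preserves force
balance and moves all eigenvalues in the same direction.

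Fix $\mu$ with finite $K$ and $Q$, and with $E\le e$. By (\ref{gibbs}) it lies
in some $\mathcal M_R$. Change the Poisson intensity to $D\mu$ on
$[\eta,1/\eta]$ and to zero above $1/\eta$, and let $\eta\to0$ slowly. This
gives an event of probability $\exp\{-D[K(\mu|\mu^0)+o(1)]\}$ on which
$\hat\mu\to\mu$ in $\mathcal M_{2R}$ and $\hat Q\to Q$. We work on this event.

Choose $\Lambda>1$ with $\Lambda\alpha<1$. Let $I_c$ be the set of bonds of
pair $c$ with $w_a\in[\epsilon,\Lambda\epsilon]$. It has $(k_c+o(1))d$
elements. Since $K$ is finite, every $k_c$ diverges as $\epsilon\to0$. Put
$G_c=\sum_{I_c}f_a$ and $\Omega_c=\sum_{I_c}w_a^2$. For $1-2\delta\le\tau\le1$,
change only these bonds, according to
\begin{equation}
w_a\to\tau w_a,\qquad
f_a\to f_a(\tau)=\tau f_a+(1-\tau)\,w_a^2\,G_c/\Omega_c . \label{deform}
\end{equation}
Every $G_c$ is preserved, and so is $G$.

The map also preserves the vectors $\xi_a-w_aG_c/\Omega_c$. These are
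independent of $G_c$, and their law does not depend on $\tau$. With conditional
probability tending to one, $|G_c|^2\le2\Omega_c$, so the Gaussian density of
$G_c$ changes by a factor $\ee^{O(\delta d)}$. The Poisson weight changes by a
factor of the same order. An image has at most $2^m$ preimages, where $m$
counts its bonds in $[\tau\epsilon,\epsilon]$, and $m/D$ is small with
$\delta$. We may therefore evaluate $|\det H|1_B$ in (\ref{kr}) on the deformed
bonds, at a cost $\exp[-o_\delta(1)D]$.

Conditioning and deformation change the Gaussian matrix $(\xi_a)_{a\in I_c}$ by
$O(1)$ in Frobenius norm, uniformly in $k_c$, and each column by $o(1)$. With
probability tending to one, therefore, $|f_a(\tau)|=\tau w_a(1+o(1))$, and the
matrix of directions $u_a=f_a(\tau)/|f_a(\tau)|$ has all its singular values
equal to $\sqrt{k_c}+O(1)$. In particular $V\le De$ when $\tau\le1-\delta$.
Since $h$ is homogeneous,
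\[
\tau\,\partial_\tau\sum_{I_c}h(f_a(\tau))
=(1+\kappa)\sum_{I_c}h(f_a(\tau))-\sum_{I_c}h'(f_a(\tau))[\omega_a],
\qquad\omega_a=w_a^2G_c/\Omega_c .
\]
The first term lies between
$\tau\epsilon k_c[1-\Lambda\alpha-O(k_c^{-1/2})]$ and $C\epsilon k_c$. In the
second, $h'[\omega]$ equals $|f|^\kappa(\omega u^T+u\omega^T)$ plus a matrix
bounded on both sides by $\pm C|\omega|(uu^T+\mathbf 1/d)$. The $\omega_a$ are
parallel and have length $O(\epsilon/\sqrt{k_cd})$, so the second term has norm
$O(\epsilon\sqrt{k_c})$. Fix $\epsilon$ so small that the first term dominates.
Then every eigenvalue of $H(\tau)$ increases with $\tau$, at a rate between two
positive constants $c_1$ and $c_2$ that do not depend on $d$ or $\delta$.

It follows that, for an eigenvalue with $\lambda(1)=\lambda$,
\[
\frac1\delta\int_{1-2\delta}^{1-\delta}\ln|\lambda(\tau)|\,d\tau\ge
l_\delta(\lambda)\equiv\ln(|\lambda|+\delta)-\frac{C\delta}{|\lambda|+\delta}.
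\]
Indeed, for $|\lambda|\ge4c_2\delta$ we use
$|\lambda(\tau)|\ge|\lambda|-2c_2\delta$. For smaller $|\lambda|$ we use that
the average is at least $\ln(c_1\delta/2)-1$. Now average the deformed formula
over $\tau$, and use Jensen's inequality and step 2. We get the lower bound
(\ref{phi}) with $l_\delta(\lambda)$ in place of $\ln|\lambda|$, up to
$o_\delta(1)$. This bound is finite. If $\Phi(\mu)>-\infty$, then $\varrho_\mu$
has no atom at zero, and the bound tends to $\Phi(\mu)$ as $\delta\to0$.
$\square$

The variational problem can be solved for stiff potentials. Define
\[
M(t)=\int_0^\infty \ee^{tw-w^2/2}\,dw,\qquad\text{so that}\qquad
M'=1+tM,\quad M''=M+tM' .
\]
Let $t_*\simeq0.51$ solve $tM(t)=1$, and put
$\Gamma_*=1/[t_*M''(t_*)]\simeq0.66$.

\begin{theorem}
Let $N\ge2$.

(a) Let $\alpha\to0$ while $\varphi e^{-\alpha}\to\Gamma>\Gamma_*$. Define $t$
by $\Gamma\,tM''(t)=1$. Then the complexity and the typical order satisfy
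\begin{equation}
\Sigma_\alpha\to\Gamma\,[tM(t)-1]-\ln t-\tfrac12,\qquad
n_s\to\frac{tM'(t)}{M''(t)}>0, \label{stiff}
\end{equation}
independently of $N$. The typical energy satisfies $(E/e)^\alpha\to1$.

(b) For each $\alpha\in(0,1)$ the typical order vanishes for all large
$\Gamma$. The least value $\Gamma_{th}(\alpha)$ beyond which it vanishes
diverges as $\alpha\to0$.
\end{theorem}

{\it Proof.} By scaling we take $e=1$ and $\varphi=\Gamma$.

{\it 1) A trial measure.} Let $m(dv)=\Gamma t\,\ee^{tv-v^2/2}dv$. Its mass is
$z=M/M''<1$, its first moment is $m_1=(1-z)/t$, and its second moment is $1$.
In particular $m_1\le\sqrt z<1$. Take $\mu$ equal to $\mu^0$ on $v<\alpha^3$,
equal to $m/J$ for each pair on $[\delta,1/\delta]$, and zero elsewhere. We let
$\alpha\to0$ and then $\delta\to0$. In this limit $Q\to\mathbf 1$ and
\[
K(\mu|\mu^0)=\Gamma-z+z\ln(t/\alpha)+tm_1-\tfrac12+\int\ln v\,dm+o(1).
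\]
The weak bonds contribute a matrix of norm $O(\alpha^3)$ to (\ref{wishart}).
The other bonds give $A$ an atom at zero of limiting mass $1-z$, and the rest
of its spectrum is separated from zero. We may compute this law at $N=2$. There
the product of the nonzero eigenvalues is $\prod v_a$ times the Gram
determinant of the $u_a$, whose logarithm is $d\int_0^z\ln(1-x)\,dx+o(d)$. Thus
\[
\int\ln|\lambda|\,d\varrho_\mu
=(1-z)\ln(\alpha m_1)+\int\ln v\,dm-(1-z)\ln(1-z)-z+o(1).
\]
These formulas give $\Phi\to z-\Gamma-\ln t-\frac12$. This is the value in
(\ref{stiff}), because $z=\Gamma tM$.

{\it 2) A determinant inequality.} For any positive $p\times p$ matrix $g$, put
$g_c=b_c^Tgb_c$. We claim that
\begin{equation}
\int\ln|\lambda|\,d\varrho_\mu\le
\int[\ln(1+g_cv)+\alpha g_cv]\,d\mu-\frac1p\ln\det g-1. \label{det}
\end{equation}
Put $B=\alpha P\otimes\mathbf 1$ and $Y=A+B+\eta$. The matrix
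$Y^{-1/2}(A-B+i\eta)Y^{-1/2}$ has numerical radius at most one, so
$|\det(A-B+i\eta)|\le\det Y$. Letting $d\to\infty$ and then $\eta\to0$, we see
by Jensen's inequality that it is enough to bound $\E\det(A+B)$. A determinant
is affine in each rank-one term, and so \cite{mss}
\[
\E\det(A+B)=\prod_a\Big(1+\frac{v_a}d\,\frac{\partial}{\partial x_{c(a)}}\Big)
\mathcal D(x),\qquad
\mathcal D(x)=\Big[\det\sum_cx_cb_cb_c^T\Big]^d,
\]
evaluated at $x_c=\alpha\sum_{a\in c}v_a/d$. The polynomial $\mathcal D$ is
homogeneous of degree $D$ and has nonnegative coefficients. The
arithmetic--geometric mean inequality gives
$\mathcal D(x)\le(\det g)^{-d}(\sum g_cx_c/p)^D$. Take $x_c=k_c/(dg_c)$ with
$\sum k_c=D$, and use Stirling's formula. The coefficient of $\prod x_c^{k_c}$
is then at most
\[
(\det g)^{-d}\,\ee^{-D+o(D)}\prod_c(dg_c)^{k_c}/k_c!\,.
\]
So $\mathcal D$ is dominated, coefficient by coefficient, by
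$(\det g)^{-d}\ee^{-D+o(D)}\exp(d\sum g_cx_c)$. Applying the differential
operator to this function gives (\ref{det}).

{\it 3) The matching upper bound.} Let $\mu$ be a maximizer. In (\ref{det})
choose $g=(t/\alpha)Q^{-1/2}$. Put $s_c=b_c^TQ^{-1/2}b_c$ and
$q_c=b_c^TQ^{-1}b_c\ge s_c^2$. Since $\int q_cv^2d\mu=1$, we obtain
\begin{equation}
\Phi(\mu)\le\sum_c\Psi_c-\ln t-\frac12-\frac12\int(q_c-s_c^2)v^2\,d\mu,
\label{up}
\end{equation}
where
\[
\Psi_c=\int F(s_cv)\,d\mu_c-K(\mu_c|\mu^0_c),\qquad
F(w)=\ln(1+tw/\alpha)+tw-w^2/2 .
\]
Let $\nu_c=\ee^{F(s_cv)}\mu_c^0$. Equation (\ref{gibbs}) and an integration by
parts give
\[
\Psi_c=\frac\Gamma J\,s_c^\alpha j_\alpha-K(\mu_c|\nu_c),\qquad
j_\alpha=\int_0^\infty w^{-\alpha}(2t-w)\,\ee^{tw-w^2/2}dw\to tM-1 .
\]
The limit is negative because $\Gamma>\Gamma_*$.

Pass to a subsequence along which each $s_c$ either stays away from zero or
tends to zero. In the first case $\limsup\Psi_c\le(\Gamma/J)(tM-1)$. In the
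second case, (\ref{gibbs}) and $E\le1$ give, for any $\eta>0$,
\[
\Psi_c\le ts_c+\eta+\int\big[(1+ts_cv/\alpha)\,\ee^{-\eta v}-1\big]\,d\mu_c^0
\to\eta-\Gamma/J .
\]
For small $\eta$ this is strictly less than $(\Gamma/J)(tM-1)$. Comparison with
step 1 proves the formula for the complexity. It also forces
\begin{equation}
s_c^\alpha\to1,\qquad K(\mu_c|\nu_c)\to0,\qquad
\int(q_c-s_c^2)v^2\,d\mu\to0 . \label{rigid}
\end{equation}

{\it 4) The order.} In the variable $w=s_cv$,
\[
\nu_c(dw)=(\Gamma s_c^\alpha/J)\,(\alpha w^{-1-\alpha}+tw^{-\alpha})\,
\ee^{tw-w^2/2}\,dw .
\]
The integrals of $w$, $1_{w>\delta}$, $1_{w>\alpha}$ and
$(w/\alpha)1_{w\le\alpha}$ against $J\nu_c$ tend to $m_1$, $m(\delta,\infty)$,
$z$ and $0$. The same limits hold for $J\mu_c$. To see this, apply
(\ref{gibbs}) to small positive and negative multiples of these functions and
use $K(\mu_c|\nu_c)\to0$.

The last limit in (\ref{rigid}) now gives
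$|Q^{-1/2}b_c-s_cb_c|^2=q_c-s_c^2=o(s_c^2)$. For pairs that share a particle,
$|b_{c'}^TQ^{-1/2}b_c|$ is then asymptotic both to $s_c/2$ and to $s_{c'}/2$.
Hence all the $s_c$ are asymptotic to one number $s$, and
$sP\to m_1\mathbf 1$. This gives $E^\alpha\to1$.

Multiply the matrix (\ref{wishart}) by $s$. The bonds with $w>\alpha$
contribute a term of rank at most $(z+o(1))D$ to $sA$. The others contribute a
trace $o(\alpha)D$, and so only $o(1)D$ eigenvalues above $\alpha m_1/2$. The
shift is $-\alpha(m_1+o(1))$. Therefore
$\liminf\varrho_\mu(\lambda<0)\ge1-z$.

Conversely, let $z'<z$. For small $\delta$ we can keep $z'D/J$ bonds with
$w>\delta$ in each pair and discard the others. By the Marchenko--Pastur law, a
fraction at least $z'$ of the spectrum of $sA$ exceeds
$\delta(1-\sqrt{z'})^2/2$. This is much larger than the shift, so
$\limsup\varrho_\mu(\lambda\le0)\le1-z'$. Since $1-z=tM'/M''$, part (a)
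follows.

{\it 5) The threshold.} Fix $\alpha$ and let $\Gamma\to\infty$. Write $E_c$ and
$Q_c$ for the first two moments of $\mu_c$. The limiting spectrum of
$\sum_{a\in c}v_au_au_a^T$ lies above \cite{edge}
\[
\sup_{g>0}\Big[p\int\frac{v\,d\mu_c}{1+gv}-\frac1g\Big]
\ge pE_c-2\sqrt{pQ_c}.
\]
So $\varrho_\mu$ is supported above $1-\alpha-o(1)$ whenever $E_c\to1/J$ and
$Q_c\to0$ for all $c$. We show that maximizers have these properties.

Let $\mu^\beta=\ee^{-\beta v}\mu^0$, with $\beta$ chosen so that $E=1$. Then
$\beta\to\infty$ and $Q(\mu^\beta)=(1-\alpha)\beta^{-1}\mathbf 1$, so the
spectral bound applies to $\mu^\beta$. A maximizer $\mu$ satisfies
$\int\ln|\lambda|\,d\varrho_\mu\le\ln2$ and
$K(\mu|\mu^0)\ge K(\mu|\mu^\beta)+K(\mu^\beta|\mu^0)$. Therefore
$\Phi(\mu)\ge\Phi(\mu^\beta)$ implies
\begin{equation}
K(\mu|\mu^\beta)+\frac1{2p}\ln\det(\beta Q)\le C. \label{th}
\end{equation}
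In the variable $w=\beta v$, the measure $\mu^\beta_c$ is a fixed multiple of
$\beta w^{-1-\alpha}\ee^{-w}dw$. Put $x=\min_c\beta Q_c$, so that
$\beta Q\ge x$. Taking $\psi=-\lambda w^2$ in (\ref{gibbs}) gives
$K(\mu|\mu^\beta)\ge\beta(c_0\lambda^{\alpha/2}-\lambda x)$ for all
$\lambda\ge1$, with $c_0>0$. If $x<c_0/2$, this is at least
$c\beta x^{-\alpha/(2-\alpha)}$ for a suitable $\lambda$, which contradicts
(\ref{th}) at large $\beta$. Hence $x\ge c_0/2$, and (\ref{th}) bounds both
$\beta Q$ and $K(\mu|\mu^\beta)$. The first bound gives $Q_c\to0$. The second,
with $\psi=\pm w/\sqrt\beta$ in (\ref{gibbs}), gives $E_c\to1/J$. So
$\Gamma_{th}(\alpha)$ is finite. It diverges as $\alpha\to0$ because the order
in (\ref{stiff}) is positive for every $\Gamma>\Gamma_*$. $\square$

We can now compare with the mode-coupling temperature. For $d\to\infty$ the
dynamical transition occurs at a fixed value $\Gamma_d(\alpha)$ of
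$\varphi T^{-\alpha}$ \cite{puz}. In the hard-sphere limit this value is
$\Gamma_d\simeq2.40$. It is the same for the Lorentz gas and for the many-body
liquid, whose usual scaled packing fraction is $2\varphi$ \cite{rlg,puz}. We
take this input from the literature. Since
$(e/T_{MCT})^\alpha=\Gamma_d(\alpha)/\Gamma$, Theorem 3 gives the limiting
master curve
\begin{equation}
\Big(\frac{e}{T_{MCT}}\Big)^{d/n}=\Gamma_d\,tM''(t),\qquad
n_s=\frac{tM'(t)}{M''(t)},\qquad 0<t<t_* . \label{master}
\end{equation}
Both functions increase with $t$. At small order the curve reduces to
$(e/T_{MCT})^{d/n}\simeq(\pi/2)\,\Gamma_d\,n_s$. Low-order saddles of stiff
potentials are thus evenly spaced in $e^{d/n}$, which is an inverse effective
packing fraction, rather than in energy.

At every fixed value of $e/T_{MCT}$ the order tends to the same number,
$n_s\simeq0.17$, obtained from $\Gamma_d\,tM''(t)=1$. For any smaller order,
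the cost per unstable direction $\Delta E\le e/n_s$ is exponentially small in
$n/d$ in units of $T_{MCT}$. Finally, the threshold energy obeys
$e_{th}/T_{MCT}=(\Gamma_d/\Gamma_{th})^{n/d}$, which vanishes faster than any
exponential of $n/d$. The geometric threshold and the dynamical transition
therefore separate completely, even in mean field. A milder separation between
the threshold and the dynamics is known in mixed $p$-spin models
\cite{folena}.

These results have limits. Theorem 1 concerns large $n$ and is compatible with
an approximate collapse for $6\le n\le18$. Theorems 2 and 3 take $d\to\infty$
at fixed $N$, and they weight all stationary points equally, which a numerical
search need not do. We have not evaluated (\ref{main}) numerically at
intermediate $\alpha$, and we have not addressed the Arrhenius relation
{\it iii)}.

In conclusion, scaling by $T_{MCT}$ does not make the saddles of soft spheres
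independent of softness. In three dimensions the collapse must fail as the
potential stiffens. In the mean-field model the dependence on softness is given
exactly by (\ref{main}), and for stiff potentials the linear energy--order
relation is replaced by (\ref{master}).

\end{document}
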